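\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Dir}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Distribution of approximants in all finite covers at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{continued fractions, cusps, Hecke groups, Schreier graphs}
\subjclass[2020]{11K50, 37E05, 60J10, 20H10}

\begin{abstract}
Moeckel's theorem distributes the approximants of almost every real number into the cusps of a fixed finite index subgroup of the modular group. We determine how uniform it is in the subgroup. For almost every $x$, the largest error in counting the first $N$ approximants, over all cusps of all subgroups of index at most $D$, has exact order $\min\{N,\sqrt{ND^3\log D}\}$ once $D\ge\log\log N$. Equidistribution is therefore simultaneous for these subgroups if and only if $D=o((N/\log N)^{1/3})$. Far beyond this threshold, some subgroup has a cusp of relative width close to one that contains none of the $N$ approximants. The results hold for regular continued fractions, for Nakada's $\alpha$-continued fractions, and for the Rosen fractions of every Hecke group.
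\end{abstract}

\maketitle

\section{Introduction}

A finite index subgroup $H$ of the modular group sorts the rational numbers into finitely many orbits, its cusps. For the principal congruence subgroup of level two, these are the three parity types of reduced fractions. Moeckel \cite{Moeckel} showed that the approximants $p_n/q_n$ of almost every real number fall into each cusp with frequency proportional to its width; a restriction on $H$ was later removed by Nakanishi (see \cite{FS}). Congruence subgroups were also treated by Sz\"usz \cite{Szusz} and by Jager and Liardet \cite{JL}. Fisher and Schmidt \cite{FS} proved the theorem by means of a skew product over a cross-section for the geodesic flow, and extended it to the continued fractions of Nakada \cite{Nakada} and Rosen \cite{Rosen}. The strongest quantitative version known to us is that of Borda \cite{Borda}, who proved the central limit theorem, the law of the iterated logarithm and invariance principles for regular approximants modulo a fixed integer.

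All of these results fix $H$ before the number $N$ of approximants tends to infinity. We ask instead for how large an index the first $N$ approximants are already well distributed for \emph{every} subgroup, and with what error.

Fix $m\ge3$, put $\lambda=2\cos(\pi/m)$, and let $\Gamma$ be the Hecke group of index $m$; for $m=3$ this is $\mathrm{PSL}(2,\mathbb Z)$. Fix $\alpha$ with
\begin{equation}\label{e:range}
1-1/\lambda<\alpha<1/\lambda\qquad\text{or}\qquad(m,\alpha)=(3,1),
\end{equation}
and use the continued fraction algorithm on $[(\alpha-1)\lambda,\alpha\lambda)$ recalled in Section~\ref{s:back}. The case $m=3$ gives the $\alpha$-continued fractions for all $\alpha\in(0,1]$, the regular ones among them, and $\alpha=1/2$ gives the Rosen fractions. Thus every algorithm of \cite{FS} is covered.

For a union $\K$ of cusps of a finite index subgroup $H\subset\Gamma$, let $\rho(\K)$ be its \emph{relative width}, the sum of the widths divided by $[\Gamma:H]$. Put
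\[
E_N(x;H,\K)=\#\{1\le n\le N\mid p_n/q_n\in\K\}-\rho(\K)N .
\]
The distribution theorems of \cite{FS} say that $E_N=o(N)$ for almost every $x$. Define
\[
\Delta(x;N,D)=\max_{[\Gamma:H]\le D}\ \max_{\kappa\text{ a cusp of }H}|E_N(x;H,\kappa)|,
\]
and let $\Delta^*(x;N,D)$ be the same maximum taken over all unions of cusps. Clearly $\Delta\le\Delta^*\le N$. Throughout, $c$ and $C$ are positive constants that depend only on $m$ and $\alpha$ and may change from one occurrence to the next.

\begin{Thm}\label{t:main}
For almost every real $x$ the following hold.
\begin{enumerate}
\item[(a)] For all $N\ge N_0(x)$ and all $D\ge2$,
\[
\Delta^*(x;N,D)\le C\,D\sqrt{N\,(D\log D+\log\log N)} .
\]
\item[(b)] For all $N\ge N_0(x)$ and all $D$ with $D\log D\ge C\log\log N$,
\[
\Delta(x;N,D)\ge c\,\min\bigl\{N,\sqrt{ND^3\log D}\,\bigr\}.
\]
\item[(c)] For every fixed $D\ge C$,
\[
\limsup_{N\to\infty}\frac{\Delta(x;N,D)}{\sqrt{N\log\log N}}\ge cD .
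\]
\end{enumerate}
\end{Thm}

In the range of (b) the upper and lower bounds agree up to a constant factor, and (c) shows that the remaining term in (a) is needed as well. The error reaches order $N$ at the index
\[
D_N=(N/\log N)^{1/3}.
\]
At this same scale the approximants cease even to visit the cusps.

\begin{Thm}\label{t:miss}
For almost every real $x$ and all $N\ge N_0(x)$ the following hold.
\begin{enumerate}
\item[(a)] Every cusp of every subgroup of index at most $cD_N$ contains one of the approximants $p_0/q_0,\dots,p_N/q_N$.
\item[(b)] For every $D\ge CD_N$, some subgroup of index at most $D$ has a cusp of relative width at least $1-CD_N/D$ that contains none of them.
\end{enumerate}
\end{Thm}

The two theorems immediately give the following.

\begin{Cor}
For almost every $x$ and every function $D=D(N)\ge2$, the ratio $\Delta(x;N,D)/N$ tends to $0$ if and only if $D/D_N\to0$. It tends to $1$ if $D/D_N\to\infty$.
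\end{Cor}

Congruence subgroups behave much better. Let $k(H)$ be the number of cusps of $H$.

\begin{Thm}\label{t:cong}
Let $m=3$. For almost every $x$, all $N\ge N_0(x)$ and all congruence subgroups $H$,
\[
\sum_{\kappa}|E_N(x;H,\kappa)|\le C\sqrt{N\bigl(k(H)+\log^2[\Gamma:H]+\log\log N\bigr)} .
\]
\end{Thm}

The principal congruence subgroup of level $q$ has on the order of $q^2$ cusps, all of the same width. The sum is thus $o(N)$ uniformly for $q=o(\sqrt N)$. For $q\ge C\sqrt N$ this fails, since most cusps are empty.

Our proofs turn the skew product of \cite{FS} into a random walk on cosets. A walk on $d$ cosets relaxes within about $d^2$ steps, and there are $e^{O(d\log d)}$ subgroups of index $d$. A union bound then gives the upper estimates. The main work is to show that this union bound loses nothing. We construct $e^{cd\log d}$ covers, each an expander with a long path attached, whose walks decorrelate in pairs although the same digits drive them all. A knockout tournament among these covers has on the order of $d\log d$ rounds, and each round adds a definite amount to the error.

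Several of the tools have a history. The cutting of the digits into independent blocks follows Zweim\"uller \cite{Zwei} and Korepanov \cite{Kor}; we include a proof because we must know the group that the blocks generate. The tail estimate uses the spectral method of Gillman \cite{Gillman} and Lezaud \cite{Lezaud}. The union bound is that of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR}, by which a random word of length $Cd^3\log d$ traverses all connected regular graphs of a given degree on $d$ vertices. Hiding a graph behind an edge that is never crossed is a device from the same subject, see \cite{BRT}. Aru et al.\ \cite{Aru} choose a graph to defeat a given random walk in an infinite setting. Our family of covers is analogous to Pisier's families of separated quantum expanders \cite{Pisier}, and the tournament plays the part of Sudakov's minoration. We know of no earlier form of the lower bounds.

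\section{Background}\label{s:back}

\subsection{Continued fractions}
In $\mathrm{PGL}(2,\mathbb R)$ let
\[
\iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
The group $\Gamma=\langle\iota,\tau\rangle$ is the free product of the cyclic groups generated by $\iota$ and $\iota\tau$, of orders $2$ and $m$. Since $J\iota=\iota J$ and $J\tau J=\tau^{-1}$, it has index two in $\widehat\Gamma=\Gamma\cup\Gamma J$.

Let $\I=[(\alpha-1)\lambda,\alpha\lambda)$. The \emph{digit} $(\varepsilon,r)$ of a nonzero $x\in\I$ and the map $T$ are given by
\[
\varepsilon=\operatorname{sgn}x,\qquad r=\Bigl\lfloor\frac1{\lambda|x|}+1-\alpha\Bigr\rfloor,\qquad Tx=\frac1{|x|}-\lambda r ;
\]
compare \cite{DKS}. Then $x=M_{\varepsilon,r}\cdot Tx$, where
\[
M_{\varepsilon,r}=\begin{pmatrix}0&\varepsilon\\1&\lambda r\end{pmatrix},\qquad M_{-1,r}=\iota\tau^r,\qquad M_{+1,r}=\iota J\tau^r .
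\]
For a finite word $w$ of digits, let $|w|$ be its length, $w|j$ its prefix of length $j$, and $g_w\in\widehat\Gamma$ the product of its matrices in order. If $w$ lists the digits of $x,Tx,\dots,T^{n-1}x$, then $p_n/q_n=g_w\cdot0$.

The approximants of $x+\lambda n$ are those of $x$ moved by $\tau^n$. Our theorems are unchanged when the subgroups are conjugated, so from now on $x$ is a uniformly distributed random point of $\I$.

\subsection{Cusps and cosets}
The parabolic points of $\Gamma$ form the single orbit $\Gamma\cdot\infty=\widehat\Gamma\cdot0$, and the cusps of $H$ are the $H$-orbits in this set. Sending $H\gamma$ to the cusp of $\gamma\cdot\infty$ identifies the cusps with the $\tau$-orbits in $H\backslash\Gamma$. The width of a cusp is the size of its orbit. Hence, for every parabolic point $\xi$,
\begin{equation}\label{e:width}
\#\{H\gamma\in H\backslash\Gamma\mid\gamma\cdot\xi\in\K\}=\rho(\K)\,[\Gamma:H].
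\end{equation}
As $\Gamma$ has two generators, it has at most $(d!)^2\le d^{2d}$ subgroups of index $d$.

\subsection{Quoted results}
We write $\bar f$ for the mean of a function on a finite set. Selberg's eigenvalue theorem \cite{Selberg} has the following consequence, see \cite[Chapter 4]{Lub}. Let $\mathcal S$ be a fixed finite generating set of $\mathrm{PSL}(2,\mathbb Z)$, and let $V$ be the coset space of any congruence subgroup. Then all $f:V\to\mathbb R$ satisfy
\begin{equation}\label{e:selberg}
\sum_{v\in V}(f(v)-\bar f)^2\le C\sum_{v\in V}\sum_{s\in\mathcal S}(f(vs)-f(v))^2 .
\end{equation}
The number of congruence subgroups of index at most $d$ is at most $\exp(C\log^2 d)$ for $d\ge2$, by \cite{GLP}.

We also use two elementary facts.
\begin{enumerate}
\item[(P1)] Suppose that $\nu$ has an exponential tail and that $l_1,l_2,\ldots\ge0$ satisfy $\E(e^{cl_i}\mid l_1,\dots,l_{i-1})\le C$. Then $l_1+\dots+l_\nu$ has an exponential tail. (Separate the cases $\nu>\epsilon n$ and $\nu\le\epsilon n$.)
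\item[(P2)] If $\E\psi=0$ and $\E e^{c|\psi|}\le C$, then $\E e^{t\psi}\le e^{C't^2}$ for $|t|\le c/2$, with $C'$ depending only on $c$ and $C$.
\end{enumerate}

\section{The digits as independent blocks}

For a word $w$, let $I_w$ be the interval of points whose digits begin with $w$, and let $I_w'=T^{|w|}I_w$. We ignore endpoints, and consider only words for which $I_w$ has positive length. Thus $g_w$ maps $I'_w$ onto $I_w$. Let $\|g_w'\|$ be the supremum of $|g_w'|$ on $I'_w$. Call $w$ \emph{full} if $I'_w=\I$ and $\|g_w'\|\le1/2$.

\begin{Lem}\label{l:cyl}
There are $\theta<1$ and $b>0$ with the following properties.
\begin{enumerate}
\item[(a)] For nonempty $w$ we have $\|g_w'\|\le\theta^{|w|-1}$, and $\log|g_w'|$ is $b$-Lipschitz on $I_w'$.
\item[(b)] All but finitely many digits are full, and $\sum_{|u|=k}\|g_u'\|<\infty$ for each $k$.
\item[(c)] Every subinterval of $\I$ contains $I_u$ for some full word $u$.
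\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{e:range}, either $|x|\le\theta<1$ on $\I$, or $(m,\alpha)=(3,1)$ and $x\,Tx\le\theta=1/2$. A single branch $y\mapsto x=\varepsilon/(\lambda r+y)$ has derivative of size $x^2$, and the logarithm of this has derivative of size $2|x|\le2$. The chain rule gives (a). For large $r$ the branch maps all of $\I$ into $\I$ with derivative $O(r^{-2})$. Since $\|g_{wu}'\|\le\|g_w'\|\,\|g_u'\|$, this gives (b).

If $(m,\alpha)=(3,1)$, every word of length at least two is full, and (c) is clear. Otherwise choose a parabolic point $x_0$ inside the subinterval, written as the quotient of the entries of the first column of a matrix in $\widehat\Gamma$ of determinant $\pm1$. If $x_0\neq0$, a small one-sided neighborhood of $x_0$ has a constant digit. The corresponding branch of $T$ takes it to a one-sided neighborhood of a parabolic point $x_1$. The denominator of $x_1$ is, up to sign, the numerator of $x_0$, so its size is at most $\theta$ times that of the denominator of $x_0$. Nonzero lower left entries in $\widehat\Gamma$ have size at least $1/\lambda$ by Shimizu's lemma. Repeating the step, we therefore reach $0$. So a piece of the subinterval lies in some $I_w$ and is taken by $T^{|w|}$ onto a one-sided neighborhood of $0$. This neighborhood contains $I_a$ for a full digit $a$, and we take $u=wa$.
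\end{proof}

\begin{Lem}\label{l:tail}
Let $\mathcal N_n$ be the set of words of length $n$ having no full prefix. Then $\mu_n:=\sum_{w\in\mathcal N_n}|I_w|\le Ce^{-cn}$.
\end{Lem}

\begin{proof}
The sequence $\mu_n$ is nonincreasing, and $\mu_n\le2s_n$, where $s_n=\sum_{w\in\mathcal N_n}\|g_w'\|$. Fix $k$ with $\theta^{k-1}\le1/8$. Choose finitely many words of length $k$ so that the others contribute at most $1/4$ to $\sum_{|u|=k}\|g_u'\|$. Let $\omega$ be the least length of the intervals $I_u$ of the chosen words. An interval shorter than $\omega$ meets at most two of these. Hence, if $s_n^+$ is the part of $s_n$ coming from words with $|I'_w|\ge\omega$,
\begin{equation}\label{e:growth}
s_{n+k}\le\tfrac12s_n+Cs_n^+ .
\end{equation}

By Lemma~\ref{l:cyl}(c) there are finitely many full words $u$, say of length at most $qk$, such that each interval of length $\omega$ in $\I$ contains one of their $I_u$. If $I_u\subset I'_w$, then $wu$ is full, and $|I_{wu}|\ge c\|g_w'\|$ by Lemma~\ref{l:cyl}(a). Therefore $cs_n^+\le\mu_n-\mu_{n+qk}$. Summing gives $\sum_{j\ge0}s^+_{n+jk}\le C\mu_n\le Cs_n$, and then \eqref{e:growth} gives $\sum_{j\ge0}s_{n+jk}\le Cs_n$. A series whose tails are bounded by a fixed multiple of their first terms converges exponentially.
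\end{proof}

\begin{Prop}\label{p:blocks}
Let $\Lambda$ be a finite index subgroup of $\Gamma$. There is a random word $W$ such that:
\begin{enumerate}
\item[(a)] if $W_1,W_2,\dots$ are independent copies of $W$, then $W_1W_2\cdots$ is distributed as the digit sequence of a uniform point of $\I$;
\item[(b)] $\E e^{\eta|W|}<\infty$ for some $\eta>0$, and $W$ is empty with probability $1/2$;
\item[(c)] $g_W\in\Lambda$, and the values that $g_W$ takes with positive probability generate $\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal W$ be the set of full words with no shorter full prefix. By Lemma~\ref{l:tail}, almost every point begins with exactly one of them, and its length has an exponential tail. Let $\mathcal C$ be the set of probability densities on $\I$, relative to normalized Lebesgue measure, whose logarithm is $4b$-Lipschitz. They take values in $[e^{-8b},e^{8b}]$. Put $\vartheta=e^{-8b}/4$.

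Suppose that $x$ has density $\varphi\in\mathcal C$ and condition on $x\in I_w$, with $w\in\mathcal W$. The density $\varphi_w$ of $T^{|w|}x$ is proportional to $(\varphi\circ g_w)|g_w'|$, so its logarithm is $3b$-Lipschitz. Since $\varphi_w\ge4\vartheta$, the density $(\varphi_w-\vartheta)/(1-\vartheta)$ again lies in $\mathcal C$. Now toss a coin and \emph{stop} with probability $\vartheta/\varphi_w(T^{|w|}x)$. Given $w$, we stop with probability $\vartheta$, and in that case $T^{|w|}x$ is uniform. If we do not stop, then $T^{|w|}x$ has a density in $\mathcal C$, and we repeat the procedure with this point.

Start with a uniform $x$, and let $W'$ be the word read up to the stop. Then $T^{|W'|}x$ is uniform and independent of $W'$, so $W'$ satisfies (a). By (P1), $|W'|$ has an exponential tail. Each full digit occurs as $W'$ with positive probability. The group generated by the values of $g_{W'}$ thus contains $\tau=M_{1,r}^{-1}M_{1,r+1}$, and hence $\iota J$. If $\alpha<1$, it also contains $\iota=M_{-1,r}\tau^{-r}$. If $(m,\alpha)=(3,1)$, then $\tau$ and its conjugate by $\iota J$ generate $\Gamma$. In both cases the group is $\widehat\Gamma$.

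Next concatenate copies of $W'$ until the product first returns to $\Lambda$, and call the result $W''$. The walk on $\Lambda\backslash\widehat\Gamma$ is a finite irreducible chain, so (P1) gives an exponential tail for $|W''|$. Let $\Sigma$ be the monoid generated by the values of $g_{W'}$. The values of $g_{W''}$ generate a group containing $\Sigma\cap\Lambda$. Choose a representative $s\in\Sigma$ for each coset of $\Lambda$, with $1$ representing $\Lambda$, and choose $s^*\in\Sigma$ with $ss^*\in\Lambda$. By Schreier's lemma, $\Lambda$ is generated by the elements $s_1gs_2^{-1}$, where $g$ is a value of $g_{W'}$ and $\Lambda s_1g=\Lambda s_2$. Since $s_1gs_2^{-1}=(s_1gs_2^*)(s_2s_2^*)^{-1}$, property (c) holds for $W''$. Finally, let $W$ be empty or equal to $W''$, with equal probabilities.
\end{proof}

From now on $x$ is the point with digits $W_1W_2\cdots$, and $t_n=|W_1|+\dots+|W_n|$. The point $T^{t_n}x$ is uniform and independent of $W_1,\dots,W_n$. We use only two groups $\Lambda$, both determined by $m$, so the constants may depend on $\Lambda$.

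\section{The skew product as a random walk}\label{s:upper}

Fix a finite generating set $\mathcal S$ of $\Lambda$. On a finite right $\Lambda$-set $V$ we have the Markov chain $X_n=X_{n-1}g_{W_n}$, which preserves the uniform measure. For $f:V\to\mathbb R$ put
\[
Pf(v)=\E f(vg_W),\qquad \Dir(f)=\sum_{v\in V}\sum_{s\in\mathcal S}(f(vs)-f(v))^2 .
\]
Each $s\in\mathcal S$ is a fixed product of values of $g_W$ and their inverses. Hence, with $C$ independent of $V$,
\begin{equation}\label{e:compare}
\Dir(f)\le C\sum_v\E(f(vg_W)-f(v))^2=2C\sum_vf(v)(f-Pf)(v).
\end{equation}
Suppose that $V$ is transitive. Joining a maximum of $f$ to a minimum by a simple path, we get
\begin{equation}\label{e:osc}
(\osc f)^2\le|V|\,\Dir(f),\qquad\text{where }\osc f=\max f-\min f .
\end{equation}
Let $\delta(V)$ be the largest $\delta\le1$ such that $\Dir(f)\ge\delta\sum_v(f(v)-\bar f)^2$ for all $f$. By \eqref{e:osc}, $\delta(V)\ge|V|^{-2}$.

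\begin{Lem}\label{l:walk}
Let $V$ be transitive and let $\bar f=0$.
\begin{enumerate}
\item[(a)] $\|Pf\|_2\le(1-c\,\delta(V))\|f\|_2$.
\item[(b)] There is a unique $u$ with $\bar u=0$ and $u-Pu=f$. It satisfies $\|u\|_\infty\le C|V|\sum_v|f(v)|$.
\item[(c)] The expected time for the chain to reach any given point from any other is at most $C|V|^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $W$ is empty with probability $1/2$, the operator $P$ is the average of the identity and a contraction. So $\|Pf\|_2^2\le\langle Pf,f\rangle$, and (a) follows from \eqref{e:compare}. This gives existence and uniqueness in (b). By \eqref{e:compare} and \eqref{e:osc},
\[
(\osc u)^2\le C|V|\sum_v u(v)f(v)\le C|V|\,(\osc u)\sum_v|f(v)|,
\]
which proves the bound. For (c) take $f=1-|V|\mathbf 1_{\{v'\}}$. By optional stopping, the expected time to reach $v'$ from $v$ is $u(v)-u(v')$.
\end{proof}

Now let $H\subset\Lambda$ have finite index, let $V=H\backslash\Lambda$, and let $\K$ be a union of cusps of $H$. Define
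\[
F(H\gamma,w)=\#\{1\le j\le|w|\mid\gamma g_{w|j}\cdot0\in\K\}-\rho(\K)|w|,\qquad
S_n=\sum_{k=1}^nF(X_{k-1},W_k).
\]
Then $|F(v,w)|\le|w|$. When $X_0$ is the coset $H$, we have
\begin{equation}\label{e:SE}
S_n=E_{t_n}(x;H,\K).
\end{equation}

For the rest of this section we take $\Lambda=\Gamma$.

\begin{Prop}\label{p:tail}
Let $d=[\Gamma:H]$ and $\delta=\delta(H\backslash\Gamma)$. For all $N\ge1$ and $a>0$,
\[
\Prob\Bigl(\max_{j\le N}|E_j(x;H,\K)|\ge a\Bigr)\le C\sqrt d\,\exp(-c\,\delta a^2/N).
\]
\end{Prop}

\begin{proof}
We may assume $\sqrt N\le a\le N$. Put $P_tf(v)=\E\,e^{tF(v,W)}f(vg_W)$. For small $|t|$ we have $\|P_t-P\|\le\E(e^{|t||W|}-1)\le C|t|$ on $\ell^2(V)$. By \eqref{e:width}, $\sum_vF(v,w)=0$ for every $w$, so the mean of $P_t1$ is at most $1+Ct^2$. Split $\ell^2(V)$ into the constants and their orthogonal complement. For $|t|\le c\delta$, the norms of the four blocks of $P_t$ are bounded by the entries of
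\[
\begin{pmatrix}1+Ct^2&C|t|\\C|t|&1-c\delta\end{pmatrix}.
\]
Thus $\|P_t\|\le1+Ct^2/\delta$. From any starting point $v$, we obtain
\[
\E e^{tS_k}=P_t^k1(v)\le\sqrt d\,e^{Ckt^2/\delta}.
\]

Let $n$ be a fixed integer multiple of $N$ with $n\,\E|W|\ge2N$. Markov's inequality with $t=\pm c\delta a/n$ shows that, for all $k\le n$ and all starting points,
\[
\Prob(|S_k|\ge a/4)\le p:=2\sqrt d\,\exp(-c\delta a^2/N).
\]
It follows that $\Prob(\max_{k\le n}|S_k|\ge a/2)\le2p$. Indeed this is trivial if $p>1/2$. Otherwise, after the first time that $|S_k|\ge a/2$, the Markov property gives $|S_n|\ge a/4$ with conditional probability at least $1/2$.

Finally $\Prob(t_n<N)\le e^{-cN}$, and $\Prob(\max_{k\le n}|W_k|\ge a/2)\le CNe^{-\eta a/2}\le Ce^{-ca}$. Both are within the claimed bound. Outside these events, \eqref{e:SE} gives $\max_{j\le N}|E_j|\le\max_{k\le n}|S_k|+a/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
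There are at most $2^dd^{2d}$ pairs $(H,\K)$ with $[\Gamma:H]=d$, and each has $\delta\ge d^{-2}$. Apply Proposition~\ref{p:tail} with $N=2^j$ and $a=C'd\sqrt{N(d\log2d+\log j)}$. If $C'$ is large, the sum of the probabilities over all $j$, $d$, $H$ and $\K$ is finite. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cong}]
The sum in the theorem equals $2\max_\K E_N(x;H,\K)$, a maximum over $2^{k(H)}$ sets. Here $\delta\ge c$ by \eqref{e:selberg}, and there are at most $\exp(C\log^2 d)$ congruence subgroups of index $d$. Repeat the last proof with $a=C'\sqrt{N(k(H)+\log^2d+\log j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:miss}(a)]
Let $n=\lfloor N/(2\E|W|)\rfloor$. Almost surely $t_n\le N$ for large $N$. Given a cusp $\kappa$, choose $H\gamma$ with $\gamma\cdot0\in\kappa$. If $X_k=H\gamma$, then the approximant of index $t_k$ lies in $\kappa$. If $[\Gamma:H]\le D$, then by Lemma~\ref{l:walk}(c) and the Markov property, the chain avoids $H\gamma$ for $n$ steps with probability at most $Ce^{-cN/D^2}$. There are $e^{O(D\log D)}$ pairs $(H,\kappa)$. When $D$ is a small enough multiple of $D_N$, the total probability is summable in $N$.
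\end{proof}

\section{A large family of covers}

\subsection{The base surface}
From now on $\Lambda$ is a fixed torsion-free subgroup of finite index in $\Gamma$ that uniformizes a surface of genus $\mathsf g\ge2$ with $\mathsf k\ge4$ cusps. To find one, take a torsion-free subgroup of finite index, pass to a double cover if it has only one cusp, and then take the mod $n$ homology cover for large $n$. As generating set $\mathcal S$ we take the standard generators $\ga_i,\gb_i,\gc_i$, subject to the one relation
\[
[\ga_1,\gb_1]\cdots[\ga_{\mathsf g},\gb_{\mathsf g}]\,\gc_1\cdots\gc_{\mathsf k}=1 .
\]
Let $\xi_i$ be the fixed point of the parabolic element $\gc_i$. Each parabolic point is $\beta\cdot\xi_i$ for a unique $i$ and a unique coset $\beta\langle\gc_i\rangle\subset\Lambda$. By a \emph{move} we mean one of the $\ga_i^{\pm1}$ or $\gb_i^{\pm1}$, or an arbitrary power of one of the $\gc_i$.

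\begin{Lem}\label{l:moves}
There is an integer $C_0$ with the following property. If $g_w\in\Lambda$, then $g_w=\beta_1\cdots\beta_n$ is a product of $n\le C_0|w|$ moves, in such a way that each point $g_{w|j}\cdot0$, $1\le j\le|w|$, has the form $\beta_1\cdots\beta_{n'}\cdot\xi_i$ with $n'\le n$.
\end{Lem}

\begin{proof}
Fix representatives for $\Lambda\backslash\widehat\Gamma$, including $1$. Write $g_{w|j}=\gamma_jR_j$ with $\gamma_j\in\Lambda$ and $R_j$ a representative. Fix $e\ge1$ such that all conjugates of $\tau^e$ in $\widehat\Gamma$ lie in $\Lambda$. The $j$th digit has matrix $s\tau^{er'+r''}$ with $s\in\{\iota,\iota J\}$ and $0\le r''<e$. Hence
\[
\gamma_{j-1}^{-1}\gamma_j=\bigl(R_{j-1}s\,\tau^e\,s^{-1}R_{j-1}^{-1}\bigr)^{r'}\,\bigl(R_{j-1}s\,\tau^{r''}R_j^{-1}\bigr).
\]
The first factor is a power of one of finitely many parabolic elements of $\Lambda$, each conjugate to a power of some $\gc_i$. The second lies in a finite subset of $\Lambda$. So boundedly many moves lead from $\gamma_{j-1}$ to $\gamma_j$. Also $R_j\cdot0=\beta\cdot\xi_i$ with $\beta$ in a finite subset of $\Lambda$. After reaching $\gamma_j$, insert the moves of $\beta$ followed by those of $\beta^{-1}$.
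\end{proof}

\subsection{The covers}
Let $\ell$ be a large prime, $A=\mathbb P^1(\mathbb F_\ell)$, and $y_0=0\in A$. Let $B=\{y_1,\dots,y_\ell\}$ consist of $\ell$ new points. For each permutation $\pi$ of $A$ we define a $\Lambda$-set $V_\pi=A\sqcup B$, as follows.
\begin{itemize}
\item $\ga_1$ acts as $(y_0\,y_1)(y_2\,y_3)\cdots(y_{\ell-1}\,y_\ell)$, and $\ga_2$ acts as $(y_1\,y_2)\cdots(y_{\ell-2}\,y_{\ell-1})$.
\item $\gc_1,\gc_2,\gc_3$ fix the points of $B$, and act on $A$ by $z\mapsto z+1$, by $z\mapsto z/(z+1)$, and by $\pi$.
\item $\gc_{\mathsf k}$ acts as $(\gc_1\gc_2\gc_3)^{-1}$, and the remaining generators act trivially.
\end{itemize}
The relation is satisfied, and the action is transitive. We also need the $\Lambda$-set $A_\pi$, which is $A$ with the same action of the $\gc_i$ and trivial action of all $\ga_i$ and $\gb_i$.

Define the \emph{height} by $h=0$ on $A$ and $h(y_i)=i$. A move changes heights by at most one, and powers of the $\gc_i$ preserve them. Given a base point $v_0\in A$, assign to the parabolic point $\beta\cdot\xi_i$ the height $h(v_0\beta)$. This is well defined, and it is constant on each cusp of the stabilizer of $v_0$.

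Let $H_\pi$ be the stabilizer of $y_0$, so that $V_\pi=H_\pi\backslash\Lambda$ and $[\Gamma:H_\pi]=(2\ell+1)[\Gamma:\Lambda]$. Let $\kappa_\pi=H_\pi\cdot\xi_1$. This cusp has height $0$. The $\gc_1$-orbit of $y_0$ has $\ell$ points, so $\rho(\kappa_\pi)\ge c$. Let $F_\pi$ be the function $F$ of Section~\ref{s:upper} for $(H_\pi,\kappa_\pi)$. Lemma~\ref{l:moves} shows that, for $g_w\in\Lambda$,
\begin{equation}\label{e:local}
|h(vg_w)-h(v)|\le C_0|w|,\qquad F_\pi(v,w)=-\rho(\kappa_\pi)|w|\quad\text{if }h(v)>C_0|w| .
\end{equation}

Put $K=\lfloor\frac14\ell\log\ell\rfloor$. We fix a set $\PP$ of $2^K$ permutations of $A$, any two of which differ at $|A|/2$ points or more. It exists by the usual greedy choice. Indeed, with $n=|A|$, each chosen permutation excludes at most $2^nn^{n/2}$ permutations, and $n!/(2^nn^{n/2})\ge(\sqrt n/2e)^n\ge2^K$.

\subsection{Pairs of covers}
In this subsection $\pi$ and $\pi'$ are distinct members of $\PP$, and $\Lambda$ acts diagonally on products.

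\begin{Lem}\label{l:expand}
Every function $U$ on $A_\pi\times A_{\pi'}$ satisfies
\[
\sum_{\bv}(U(\bv)-\bar U)^2\le C\sum_{\bv}\sum_{i=1}^3(U(\bv\gc_i)-U(\bv))^2 .
\]
\end{Lem}

\begin{proof}
Call the double sum $\Dir_0$. The elements $\gc_1,\gc_2$ generate the doubly transitive action of $\mathrm{PSL}(2,\mathbb F_\ell)$ on $A$. Their orbits in $A\times A$ are the diagonal and its complement. Let $U_1$ and $U_2$ be the means of $U$ on these. By \eqref{e:selberg}, the sum of the squared deviations of $U$ from $U_1$ on the first orbit, and from $U_2$ on the second, is at most $C\Dir_0$. The element $\gc_3$ takes at least $\ell/2$ diagonal points off the diagonal. Summing over these points gives $\ell(U_1-U_2)^2\le C\Dir_0$. As the diagonal has $\ell+1$ points, $\sum_{\bv}(U(\bv)-U_2)^2\le C\Dir_0$.
\end{proof}

The set $V_\pi\times V_{\pi'}$ has about $4\ell^2$ points, so Lemma~\ref{l:walk}(b) would only give the bound $C\ell^4$ in the next lemma.

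\begin{Lem}\label{l:poisson}
The $\Lambda$-set $Y=V_\pi\times V_{\pi'}$ is transitive. If $\bar f=0$ and $|f|\le1$ on $Y$, then the solution of $U-PU=f$ with $\bar U=0$ satisfies $\|U\|_\infty\le C\ell^2$.
\end{Lem}

\begin{proof}
First let $U$ be any function on $Y$. Let $U_0$ be its mean on $A\times A$, and for $i\ge1$ let $U_i$ be its mean on $A\times\{y_i\}$. By Lemma~\ref{l:expand}, and by \eqref{e:selberg} on each $A\times\{y_i\}$,
\[
\sum_{A\times A}(U-U_0)^2+\sum_{i=1}^\ell\sum_{A\times\{y_i\}}(U-U_i)^2\le C\Dir(U).
\]
For each of the $\ell$ points $z\ne y_0$ of $A$, one of $\ga_1,\ga_2$ takes $(z,y_i)$ to $(z,y_{i+1})$. Summing over $z$ and $i$ gives $\ell\sum_{i<\ell}(U_{i+1}-U_i)^2\le C\Dir(U)$. By Cauchy--Schwarz, $(U_i-U_0)^2\le C\Dir(U)$ for every $i$. The same argument applies with the factors exchanged. Hence
\begin{equation}\label{e:sup}
|U-U_0|\le C\sqrt{\Dir(U)}\qquad\text{on }Y_0:=Y\setminus(B\times B).
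\end{equation}
In particular an invariant function is constant on $Y_0$. Every orbit meets $Y_0$, so $Y$ is transitive.

Now let $U-PU=f$ and put $M=\max_Y|U-U_0|$. By \eqref{e:compare}, $\Dir(U)\le C\sum_Yf\cdot(U-U_0)\le C\ell^2M$. The chain is in $Y_0$ as soon as its first coordinate is in $A$. By Lemma~\ref{l:walk}(c) for $V_\pi$, this takes expected time at most $C\ell^2$. Optional stopping and \eqref{e:sup} now give $M\le C\ell\sqrt M+C\ell^2$, whence $M\le C\ell^2$.
\end{proof}

\section{Lower bounds for the error}

Let $X_n^\pi$ and $S_n^\pi$ be the chain and the sums for $(H_\pi,\kappa_\pi)$. All of them are driven by the same words $W_n$. Put $f_\pi(v)=\E F_\pi(v,W)$. By the ergodic theorem $S_n^\pi/n\to\bar f_\pi$, so \eqref{e:SE} and Theorem~\ref{t:main}(a) show that $\bar f_\pi=0$. Lemma~\ref{l:walk}(b) provides $u_\pi$ with $u_\pi-Pu_\pi=f_\pi$ and $\|u_\pi\|_\infty\le C\ell^2$. Then
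\[
Z_n^\pi=S_n^\pi+u_\pi(X_n^\pi)-u_\pi(X_0^\pi)
\]
is a martingale. Its increments are $G_\pi(X_{n-1}^\pi,W_n)$, where
\[
G_\pi(v,w)=F_\pi(v,w)+u_\pi(vg_w)-u_\pi(v).
\]
Let $\sigma_\pi^2$ be the mean over $v$ of $\E\,G_\pi(v,W)^2$.

\begin{Lem}\label{l:var}
We have $\sigma_\pi^2\ge c\ell^2$.
\end{Lem}

\begin{proof}
We omit the index $\pi$. For $\ell/4\le j\le\ell/2$ let $B_j=\{y_j,\dots,y_\ell\}$. By \eqref{e:local}, $f\le-c$ on $B_j$ when $\ell$ is large. Therefore
\[
c\ell\le\sum_{v\in B_j}(Pu-u)(v)=\E\Bigl(\sum_{v\in B_jg_W}u(v)-\sum_{v\in B_j}u(v)\Bigr).
\]
Put $n=C_0|W|$ and suppose that $n<\ell/4$. The sets $B_jg_W\setminus B_j$ and $B_j\setminus B_jg_W$ have the same size. By \eqref{e:local} this size is at most $n$, and both sets lie in $\{y_{j-n},\dots,y_{j+n}\}$. So the quantity in parentheses is at most
\[
n\sum_{j-n\le i<j+n}|u(y_{i+1})-u(y_i)| .
\]
If $n\ge\ell/4$, it is at most $C\ell^3$, and this event has probability $O(e^{-c\ell})$. Summing over $j$ and using $\E n^2<\infty$, we find
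\[
c\ell^2\le C\sum_{i<\ell}|u(y_{i+1})-u(y_i)|\le C\sqrt{\ell\,\Dir(u)} .
\]
Thus $\Dir(u)\ge c\ell^3$. By \eqref{e:compare}, the mean over $v$ of $\E(u(vg_W)-u(v))^2$ is at least $c\ell^2$. Since $\E F(v,W)^2\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
By Bertrand's postulate we can choose $\ell\ge cD$ with $[\Gamma:H_\pi]\le D$. When $X_0^\pi$ is uniform, the increments of $Z^\pi$ are stationary, ergodic and square integrable. The law of the iterated logarithm for such martingales \cite{Stout} states that almost surely $\limsup Z_n^\pi/\sqrt{2n\log\log n}=\sigma_\pi$. This then holds for the starting point $y_0$ too. Now use \eqref{e:SE}, $t_n\sim n\E|W|$ and Lemma~\ref{l:var}.
\end{proof}

\begin{Lem}\label{l:block}
There is $C_1\ge1$ such that the following holds for $L\ge C_1\ell^2$ and $s=\ell\sqrt L$. For distinct $\pi,\pi'\in\PP$ and arbitrary starting points,
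\[
\E\exp(c|Z_L^\pi|/s)\le C\qquad\text{and}\qquad\E|Z_L^\pi-Z_L^{\pi'}|\ge cs .
\]
\end{Lem}

\begin{proof}
For $n\le\ell^2$ we have $|Z_n^\pi|\le t_n+C\ell^2$, so $\E\exp(\eta|Z_n^\pi|/\ell^2)\le C$ by Jensen's inequality. By (P2), $\E\exp(tZ_n^\pi/\ell^2)\le e^{Ct^2}$ for small $|t|$. Cut the $L$ steps into $\lceil L/\ell^2\rceil$ such stretches and apply this to each, with $t\ell^2/s$ in place of $t$. We get $\E\exp(tZ_L^\pi/s)\le e^{Ct^2}$ for small $|t|$, which gives the first claim.

For $\bv=(v,v')\in V_\pi\times V_{\pi'}$ put $\hat F(\bv,w)=F_\pi(v,w)-F_{\pi'}(v',w)$, and define $\hat u$ and $\hat G$ likewise. Let $\mathbf X_n=(X_n^\pi,X_n^{\pi'})$ and $Q(\bv)=\E\,\hat G(\bv,W)^2$. Then
\[
\E(Z_L^\pi-Z_L^{\pi'})^2=\sum_{n<L}\E\,Q(\mathbf X_n).
\]
The variable $\hat F(\bv,W)+\hat u(\bv g_W)$ has expectation $\hat u(\bv)$, and $Q(\bv)$ is its variance. Hence
\[
Q=Q_0+P(\hat u^2)-\hat u^2,\qquad
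Q_0(\bv)=\E\bigl(\hat F(\bv,W)^2+2\hat F(\bv,W)\,\hat u(\bv g_W)\bigr).
\]
Here $|Q_0|\le C\ell^2$ and $\bar Q_0=\bar Q$. Lemma~\ref{l:poisson} gives $Q_0-\bar Q=U-PU$ with $|U|\le C\ell^4$. Also $\hat u^2\le C\ell^4$. Both contributions telescope, and so
\[
\E(Z_L^\pi-Z_L^{\pi'})^2=L\bar Q+O(\ell^4).
\]

For fixed $w$, the mean of $G_\pi(v,w)$ over $v$ equals that of $F_\pi(v,w)$, and so has size at most $|w|$. Expanding the square in $\bar Q$ gives $\bar Q\ge\sigma_\pi^2+\sigma_{\pi'}^2-2\E|W|^2\ge c\ell^2$. If $C_1$ is large, the second moment of $Z_L^\pi-Z_L^{\pi'}$ is therefore at least $cs^2$. Its fourth moment is at most $Cs^4$ by the first claim. H\"older's inequality gives the second claim.
\end{proof}

\begin{Prop}\label{p:tournament}
There is $C_2$ such that, for large $\ell$ and $N\ge C_2K\ell^2$, the following holds with probability at least $1-Ce^{-cK}$. Some $\pi\in\PP$ satisfies
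\[
E_n(x;H_\pi,\kappa_\pi)\ge c\,\ell\sqrt{KN}\qquad\text{for all }N\le n\le2N .
\]
\end{Prop}

\begin{proof}
Let $L=\lfloor N/(2K\E|W|)\rfloor$ and $s=\ell\sqrt L$. If $C_2$ is large, then $L\ge C_1\ell^2$ and $KL\ge cN$. Start all chains at $y_0$. We hold a tournament of $K$ rounds among the $2^K$ members of $\PP$. Before round $j$, pair off the remaining players by a fixed rule. At time $jL$, keep from each pair the one with the larger value of $Z_{jL}^\pi$, breaking ties by a fixed rule. Let $\mu_j$ be the average of $Z_{jL}^\pi$ over those kept, and let $\mu_0=0$.

Condition on the first $(j-1)L$ words. Consider a pair with current values $z,z'$, whose increments in round $j$ are $\psi,\psi'$. These have mean zero, and
\[
\max(z+\psi,z'+\psi')=\tfrac12(z+z')+\tfrac12(\psi+\psi')+\tfrac12|z-z'+\psi-\psi'| .
\]
The expectation of $|z-z'+\psi-\psi'|$ is at least $|z-z'|$, and also at least $\E|\psi-\psi'|-|z-z'|$. So it is at least $\frac12\E|\psi-\psi'|$. By Lemma~\ref{l:block}, the conditional expectation of $\mu_j$ is thus at least $\mu_{j-1}+c_1s$, for a constant $c_1>0$.

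Let $\chi_j$ be $\mu_j$ minus this conditional expectation. The displayed maximum differs from $\max(z,z')$ by at most $|\psi|+|\psi'|$. By Lemma~\ref{l:block} and convexity, $\exp(c|\chi_j|/s)$ has conditional expectation at most $C$. So (P2) gives $\E\exp(-t\sum_j\chi_j/s)\le e^{CKt^2}$ for small $t$. Hence $\mu_K\ge c_1Ks/2$, except with probability $e^{-cK}$. In that case the winner $\pi$ has
\[
S_{KL}^\pi\ge c_1Ks/2-C\ell^2\ge c_1Ks/3 .
\]

Put $t=t_{KL}$. Then $t\le N$ except with probability $e^{-cN}$. Let $g\in\Lambda$ be the matrix of the first $t$ digits. For $n\ge t$,
\[
E_n(x;H_\pi,\kappa_\pi)=S_{KL}^\pi+E_{n-t}(T^tx;\,g^{-1}H_\pi g,\,g^{-1}\kappa_\pi).
\]
The point $T^tx$ is uniform and independent of the tournament. Apply Proposition~\ref{p:tail} to it, with $\delta\ge c\ell^{-2}$ and $a=c_1Ks/6$. The last term has size less than $a$ for all $t\le n\le2N$, except with probability $C\sqrt\ell\,e^{-cK}$. The factor $\sqrt\ell$ is absorbed by decreasing $c$. Finally $Ks\ge c\ell\sqrt{KN}$.
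\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Apply Proposition~\ref{p:tournament} to all $N=2^j$ and all primes $\ell$ with $C_3\log j\le K$ and $C_2K\ell^2\le N$. If $C_3$ is large, the failure probabilities have a finite sum. So almost surely the conclusion holds for all these pairs once $j$ is large.

Given a large $n$ and $D$ with $D\log D\ge C\log\log n$, choose $N=2^j\le n<2N$. Put $D'=\min(D,c_2D_N)$ with $c_2$ small. Choose a prime $\ell$ between $D'/(6[\Gamma:\Lambda])$ and $D'/(3[\Gamma:\Lambda])$. Then $[\Gamma:H_\pi]\le D$, and $K$ is comparable to $D'\log D'$. Both conditions on $\ell$ hold when $c_2$ is small and $C$ is large. Hence
\[
\Delta(x;n,D)\ge c\sqrt{ND'^{\,3}\log D'}\ge c\min\bigl\{n,\sqrt{nD^3\log D}\,\bigr\}.\qedhere
\]
\end{proof}

\section{A cusp without approximants}

The tournament produces a bias. For Theorem~\ref{t:miss}(b) we need a cover in which the walk never comes near the end of the path.

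\begin{Prop}\label{p:survive}
Let $\ell$ be a large prime. With probability at least $1-\ell^{-2}$, there are $\pi\in\PP$ and a base point $v_0\in A\subset V_\pi$ for which all approximants $p_n/q_n$ with $1\le n\le c\ell^3\log\ell$ have height at most $\ell/20$.
\end{Prop}

\begin{proof}
Factor each $g_{W_n}$ into moves by Lemma~\ref{l:moves}, and follow trajectories move by move. By that lemma it suffices to find a trajectory whose height stays at most $\ell/20$ while $c\ell^3\log\ell$ digits are read.

\emph{Motion along the path.} Let $\phi$ be the homomorphism from $\Lambda$ to the isometries of $\mathbb R$ that sends $\ga_1$ to $z\mapsto1-z$, sends $\ga_2$ to $z\mapsto-1-z$, and kills the other generators. Its image is infinite dihedral, and $|\phi(\gamma)(0)|$ is the reduced length of $\phi(\gamma)$ in the two reflections. Call $\phi(\gamma)(0)$ the \emph{position} after moves with product $\gamma$. Let $\zeta_n$ be the position after $n$ words. A point can leave $A$ only from $y_0$, and while it is in $B$ only the involutions $\ga_1,\ga_2$ displace it. Its height is therefore at most the distance between the present position and the position when it was last in $A$.

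Write $\phi(g_W)(z)=\pm z+k$. We have $|k|\le C_0|W|$, and the minus sign has positive probability by Proposition~\ref{p:blocks}(c). So there is $z_*$ with $\E\,\phi(g_W)(z_*)=z_*$. Then $\phi(g_{W_1}\cdots g_{W_n})(z_*)$ is a martingale whose increments have bounded variance, and it stays within $|z_*|$ of $\zeta_n$. Kolmogorov's inequality gives
\begin{equation}\label{e:kolm}
\Prob\Bigl(\max_{n\le c\ell^2}|\zeta_n|\ge\ell/100\Bigr)\le\tfrac12 .
\end{equation}

\emph{Windows.} By Lemmas~\ref{l:expand} and~\ref{l:walk}(a), we can choose $n_0\le C\log\ell$ with the following property. For distinct $\pi,\pi'\in\PP$, after $n_0$ steps from any starting point, the chain on $A_\pi\times A_{\pi'}$ is within $\ell^{-10}$ of uniform in total variation. Put $\nu_0=0$. Let $\nu_{j+1}$ be the first $n>\nu_j+n_0$ for which $|\zeta_n-\zeta_{\nu_j+n_0}|\ge\ell/100$ or $n=\nu_j+n_0+\ell^2$. The words $W_n$ with $\nu_j<n\le\nu_j+n_0$ form \emph{window} $j$. Let $K'=\lfloor K/2\rfloor$.

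The differences $\nu_{j+1}-\nu_j$ are independent, and by \eqref{e:kolm} each is at least $c\ell^2$ with probability at least $1/2$. So, except with probability $Ce^{-cK}$, the first $\nu_{K'}$ words contain at least $c\ell^3\log\ell$ digits.

Let $\mathcal G$ be the event that $|W_n|\le\log^2\ell$ for all $n\le\ell^4$. It fails with probability at most $\ell^{-10}$, and $\nu_{K'}+n_0\le\ell^4$. On $\mathcal G$, a point that is in $A$ at the end of window $j<K'$ has height at most
\begin{equation}\label{e:height}
2(\ell/100+C_0\log^2\ell)\le\ell/20
\end{equation}
until window $j+1$ begins. So it suffices to find a trajectory that stays in $A$ throughout windows $0,\dots,K'$.

\emph{Survival.} Give each $\pi\in\PP$ an independent uniform starting point in $A$. Let $\QQ_j$ be the set of those $\pi$ whose trajectory in $V_\pi$ stays in $A$ throughout windows $0,\dots,j$, and put $\QQ_{-1}=\PP$. Let $\QQ_j'$ be the set of $\pi\in\QQ_{j-1}$ whose trajectory is in $A$ at time $\nu_j$. Thus $\QQ_j\subset\QQ'_j\subset\QQ_{j-1}$, and $\QQ_j'$ is known at time $\nu_j$.

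Fix $j<K'$. For $\pi\in\QQ'_j$, run the chain through window $j$ in $A_\pi$ instead of $V_\pi$, starting from $X^\pi_{\nu_j}$, and call the endpoint $\widetilde X^\pi$. For $\pi\in\QQ_j$ this is the true location $X^\pi_{\nu_j+n_0}$. Let $\Theta^\pi$ be the set of $z\in A$ whose trajectory in $V_\pi$, started at the end of window $j$, fails to be in $A$ throughout window $j+1$. Then
\begin{equation}\label{e:loss}
\QQ_j\setminus\QQ_{j+1}\subset\{\pi\in\QQ'_j\mid\widetilde X^\pi\in\Theta^\pi\}.
\end{equation}
Moves are permutations. So on $\mathcal G$, by \eqref{e:height}, at most $\ell/20$ points of $A$ have been carried outside $A$ when window $j+1$ begins. Each later move takes at most one point out of $A$. Hence, on $\mathcal G$,
\[
|\Theta^\pi|\le\ell/20+C_0n_0\log^2\ell\le|A|/10 .
\]

The sets $\Theta^\pi$ depend only on the words after window $j$. Condition on these words and on everything up to time $\nu_j$. The words of window $j$ keep their law, so each pair $(\widetilde X^\pi,\widetilde X^{\pi'})$ is within $\ell^{-10}$ of uniform on $A\times A$. The average over $\QQ'_j$ of
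\[
\mathbf 1_{\{\widetilde X^\pi\in\Theta^\pi\}}-|\Theta^\pi|/|A|
\]
thus has second moment at most $1/|\QQ'_j|+C\ell^{-10}$. By Chebyshev's inequality, the event that $|\QQ_j'|\ge\ell^{10}$ and this average exceeds $1/40$ has probability at most $C\ell^{-10}$. Discard this event for every $j<K'$, and discard the complement of $\mathcal G$. Then \eqref{e:loss} gives
\[
|\QQ_{j+1}|\ge|\QQ_j|-\tfrac18|\QQ_{j-1}|\qquad\text{whenever }|\QQ_j|\ge\ell^{10}.
\]
The same use of Chebyshev's inequality, applied to the independent starting points and the set of points that leave $A$ during window $0$, gives $|\QQ_0|\ge\frac78|\QQ_{-1}|$ outside a further event of probability $C\ell^{-10}$.

By induction, $|\QQ_j|\ge\frac12|\QQ_{j-1}|$ and $|\QQ_j|\ge2^{K-j-1}\ge\ell^{10}$ for $0\le j\le K'$. So $\QQ_{K'}$ is not empty. The discarded events have total probability less than $\ell^{-2}$.
\end{proof}

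\begin{proof}[Proof of Theorem~\ref{t:miss}(b)]
By Borel--Cantelli, almost every $x$ satisfies the conclusion of Proposition~\ref{p:survive} for all large $\ell$. Given a large $N$, choose $\ell$ comparable to $D_N$ with $c\ell^3\log\ell\ge N$. Let $H$ be the stabilizer of the resulting base point $v_0$. Its index $d$ in $\Gamma$ is at most $CD_N$. The points $\infty$ and $0=p_0/q_0$ have bounded height. Choose $\gamma\in\Lambda$ with $v_0\gamma=y_\ell$. Then $\gamma\cdot\infty$ and $\gamma\cdot0$ have height at least $\ell-C$. So their cusps contain none of $\infty,p_0/q_0,\dots,p_N/q_N$.

In $\Omega=H\backslash\Gamma$ these cusps are the $\tau$-orbits of $y=H\gamma$ and of $y\iota$. Let $O$ be the union of these two orbits. Write the matrix of the first $n$ digits as $\gamma_n$ or $\gamma_nJ$, with $\gamma_n\in\Gamma$. Then $\gamma_n=\gamma_{n-1}\iota\tau^{\pm r_n}$, where $(\varepsilon_n,r_n)$ is the $n$th digit, and $p_n/q_n=\gamma_n\iota\cdot\infty$. Spell out $\gamma_N\iota$ in this way in the letters $\iota,\tau^{\pm1}$. The resulting path from the base coset $H$ meets only the $\tau$-orbits of $\infty,p_0/q_0,\dots,p_N/q_N$. Hence it avoids $O$.

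We now attach a large cusp inside $O$. Recall that an action of $\Gamma$ is specified by an involution $\iota$ and a permutation $\iota\tau$ of order dividing $m$. Take $\lfloor(D-d)/m\rfloor$ disjoint $m$-cycles for $\iota\tau$. Join them in a chain by disjoint transpositions of $\iota$, one for each consecutive pair, and let $\iota$ fix the other points. On the resulting $\Gamma$-set $\Omega'$, the permutation $\tau=\iota\cdot\iota\tau$ is a single cycle. Since $m\ge3$, some $z\in\Omega'$ is fixed by $\iota$.

Delete the edge $\{y,y\iota\}$ from the graph of $\Omega$ for the generators $\iota,\iota\tau$. At least one of its endpoints remains connected to the base coset, and by symmetry we may call it $y$. On $\Omega\sqcup\Omega'$ keep the action of $\iota\tau$. Change $\iota$ so that it exchanges $y$ with $z$ and, if $y\iota\neq y$, fixes the old $y\iota$. This changes $\tau$ only at these points. So $\Omega'$ lies in a single new $\tau$-orbit, and the $\tau$-orbits in $\Omega\setminus O$ are as before. The path above is also as before.

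Let $H'\subset\Gamma$ be the stabilizer of the base coset in the new action. The orbit of that coset contains $\Omega'$, and $[\Gamma:H']\le d+|\Omega'|\le D$. The cusp of $H'$ containing $\Omega'$ holds none of $p_0/q_0,\dots,p_N/q_N$. Its relative width is at least
\[
\frac{|\Omega'|}{d+|\Omega'|}\ge1-\frac{d}{D-m}\ge1-\frac{CD_N}{D}.\qedhere
\]
\end{proof}

\section{Further remarks}

For a fixed subgroup, Theorem~\ref{t:main}(a) gives the distribution theorems of \cite{FS} with the error term $O(\sqrt{N\log\log N})$. Its proof does not use the ergodicity of the geodesic flow. Beyond the matrices of the digits, the only property of the algorithm needed after Section~3 is Proposition~\ref{p:blocks}.

We have found orders of magnitude, but not constants. We do not know whether $\Delta(x;N,D)/\sqrt{ND^3\log D}$ converges when $D\ge\log N$ and $D=o(D_N)$. Nor do we know whether the two constants in Theorem~\ref{t:miss} can be made asymptotically equal. Our construction suggests that an answer would require finding the cylinders that slow the walk the most for a given number of sheets.

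\end{document}
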